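\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
\allowdisplaybreaks

\begin{document}

\title[Oseen vortices in second and third grade fluids]{Global Stability of the Oseen Vortex in Fluids of Second and Third Grade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider second and third grade fluids filling $\R^2$. Jaffal-Mourtada '11 and Coulaud '14 proved that these flows converge to an Oseen vortex when the initial vorticity is small in a weighted Sobolev space. We remove the smallness assumption. The Oseen vortex attracts $H^2$ perturbations of any size, for every circulation and without smallness conditions on the material constants. This extends the Gallay--Wayne '05 stability theorem to these fluids. If the heat flow of the initial perturbation decays like $t^{-\mu}$ in $L^2$, with $0<\mu<1$, then so does the perturbation itself. We also construct global solutions in the class under consideration.
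\end{abstract}

\maketitle

\section{Introduction}\label{sxnIntro}

A planar viscous flow with non-zero circulation has infinite kinetic energy, and viscosity cannot remove its circulation. For a Newtonian fluid the outcome is well understood: the vorticity gathers into a single spreading Gaussian, the Oseen vortex. This was proved for small data by Giga and Kambe~\cite{GK}. Carpio~\cite{Ca} reduced the general case to the uniqueness of the flow issuing from a point vortex. Gallay and Wayne~\cite{GW} then proved both convergence and uniqueness with no restriction on the size of the data.

It is natural to ask whether this behavior survives when the fluid is not Newtonian. We answer this question for the fluids of differential type studied by Dunn and Fosdick~\cite{DF} and by Fosdick and Rajagopal~\cite{FR}. Their velocity $u$ satisfies
\begin{equation}\label{eqnFluid}
 \partial_tu+(u\cdot\nabla)u+\nabla p=\dv\bigl(\nu A+\alpha A_2+\alpha'A^2+\beta|A|^2A\bigr),\qquad \dv u=0,
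\end{equation}
where
\[
 L=(\partial_ju_i)_{ij},\qquad A=L+L^T,\qquad A_2=\partial_tA+(u\cdot\nabla)A+L^TA+AL .
\]
Here $\nu>0$, $\alpha>0$, $\alpha'\in\R$ and $\beta\ge0$ are material constants. In the plane the fluid is of second grade if $\beta=0$, and of third grade otherwise. Global finite energy solutions in the whole space were constructed in $H^2$ by Busuioc and Iftimie~\cite{BI}, and in $H^1$ by Paicu~\cite{Pa}.

Convergence to the Oseen vortex for~\eqref{eqnFluid} has so far been known only for small data. Jaffal-Mourtada~\cite{JM} proved it for second grade fluids. Coulaud~\cite{Co} included third grade fluids, and improved the rate (in scale invariant norms) to $t^{-\mu}$ for any $\mu<1/2$. Both authors perform weighted energy estimates in self-similar variables. They require the rescaled initial vorticity to be small in a weighted $H^2$ space, which forces the circulation to be small too.

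The large data argument of~\cite{GW} rests on parabolic smoothing and on the maximum principle for the vorticity. Solutions of~\eqref{eqnFluid} are not smoothed, and when $\beta>0$ no substitute for the maximum principle is known. Moreover, the available $H^2$ bounds for large third grade flows grow with time. Thus, although the non-Newtonian stresses are formally negligible at large scales, one lacks the estimates that would make this precise.

We show that the energy inequality suffices. Our first result (theorem~\ref{thmMain}) is that Oseen vortices of arbitrary circulation are globally stable for~\eqref{eqnFluid}. Our second (theorem~\ref{thmRate}) gives the rate of convergence. The crucial step is a bound, uniform in time, on the energy of the perturbation. To prove it we compare the flow with a much wider vortex, an idea used by Gallay and Maekawa~\cite{GM} to get a logarithmic bound in exterior domains. We combine this with the Fourier splitting method of Schonbek~\cite{Sc} and Wiegner~\cite{Wi}. We then rescale, as in~\cite{Ca}, and obtain a Navier--Stokes flow in the limit. This flow turns out to have integrable vorticity, even though the original flow need not, and so it can be identified using~\cite{GW}.

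\subsection*{Plan of this paper}
Section~\ref{sxnResults} contains the statements. We prove global stability in section~\ref{sxnStability} and the rate of convergence in section~\ref{sxnRate}. Both proofs use energy bounds and a compactness lemma, which are established in sections~\ref{sxnBounds} and~\ref{sxnCompact} respectively. Global solutions are constructed in section~\ref{sxnExist}.

\section{Statement of results}\label{sxnResults}

Replacing $u(t,x)$ by $\nu^{-1}u(t/\nu,x)$, we may assume $\nu=1$. For divergence free planar fields $u,v$, write $L(u)$ and $A(u)$ for the matrices above and set
\[
 S(u,v)=(u\cdot\nabla)A(v)+L(u)^TA(v)+A(v)L(u).
\]
An $A$ without argument always means $A(u)$. Since $A$ is a symmetric, trace free $2\times2$ matrix, we have $A^2=\frac12|A|^2I$. The term containing $\alpha'$ is therefore a pressure, and~\eqref{eqnFluid} becomes
\begin{equation}\label{eqnU}
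 \partial_t(u-\alpha\Delta u)+\dv(u\otimes u)+\nabla p=\Delta u+\dv\bigl(\alpha S(u,u)+\beta|A|^2A\bigr).
\end{equation}
Let $\omega=\curl u$. The vorticity and velocity of the Oseen vortex with unit circulation are
\[
 G_t(x)=\frac1{4\pi t}e^{-|x|^2/4t},\qquad
 \Theta_t(x)=\frac{x^\perp}{2\pi|x|^2}\bigl(1-e^{-|x|^2/4t}\bigr).
\]
By a \emph{solution with circulation $\Gamma\in\R$} we mean a distributional solution of~\eqref{eqnU} of the form
\begin{equation}\label{eqnClass}
 u(t)=\Gamma\Theta_{1+t}+v(t),\qquad v\in L^\infty_{\mathrm{loc}}\bigl([0,\infty);H^2(\R^2)\bigr),\qquad \dv v=0 .
\end{equation}
The equation then shows that $v$ is locally Lipschitz in time with values in $H^1$, and we write $v_0=v(0)$.

\begin{theorem}\label{thmMain}
Let $\alpha>0$, $\beta\ge0$ and $\Gamma\in\R$. Every solution with circulation $\Gamma$ satisfies
\[
 \lim_{t\to\infty}\Bigl(\norm{u(t)-\Gamma\Theta_t}_{L^2}+t^{1/2}\norm{\omega(t)-\Gamma G_t}_{L^2}\Bigr)=0 .
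\]
\end{theorem}

Both terms are invariant under parabolic scaling. To obtain a rate one needs information on the low frequencies of $v_0$. Let $P_\kappa$ be the Fourier projection on $\{|k|\le\kappa\}$.

\begin{theorem}\label{thmRate}
In the setting of theorem~\ref{thmMain}, suppose that for some $\mu\in(0,1)$
\begin{equation}\label{eqnLowData}
 \sup_{\kappa>0}\kappa^{-2\mu}\norm{P_\kappa v_0}_{L^2}<\infty .
\end{equation}
Then, as $t\to\infty$,
\begin{equation}\label{eqnRate}
 \norm{u(t)-\Gamma\Theta_t}_{L^2}+t^{1/2}\norm{\omega(t)-\Gamma G_t}_{L^2}=O(t^{-\mu}).
\end{equation}
\end{theorem}

Condition~\eqref{eqnLowData} is equivalent to $\norm{e^{t\Delta}v_0}_{L^2}=O(t^{-\mu})$. The exponent in~\eqref{eqnRate} cannot be improved. Indeed, when $\beta=0$, circular flows solve the linear equation $\partial_t(u-\alpha\Delta u)=\Delta u$, and those with $|\hat v_0(k)|\sim|k|^{2\mu-1}$ near $k=0$ converge exactly at the rate $t^{-\mu}$.

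The next result provides solutions to which these theorems apply.

\begin{proposition}\label{ppnExist}
Let $\Gamma\in\R$, and let $v_0$ be divergence free, with $v_0\in H^2$ if $\beta>0$ and $v_0\in H^3$ if $\beta=0$. Then there is a solution with circulation $\Gamma$ and $v(0)=v_0$.
\end{proposition}

For comparison with~\cite{JM,Co}, we restate the conclusion in terms of the initial vorticity.

\begin{corollary}\label{corVorticity}
Let $\mu\in(0,1)$ and $\omega_0\in H^2$, with $\int(1+|x|^{2\mu})|\omega_0|\,dx<\infty$. If $\mu>1/2$, assume also that $\int x\,\omega_0\,dx=0$. Put $\Gamma=\int\omega_0\,dx$. Then there is a solution with circulation $\Gamma$ and initial vorticity $\omega_0$. Every such solution satisfies~\eqref{eqnRate}, and
\[
 \norm{u(t)-\Gamma\Theta_t}_{L^p}=O\bigl(t^{\frac1p-\frac12-\mu}\bigr)\qquad\text{for }2\le p<\infty .
\]
\end{corollary}

\begin{proof}
For $|k|\le1$ we have $|\hat v_0(k)|=|k|^{-1}|\hat\omega_0(k)-\Gamma e^{-|k|^2}|\le C|k|^{2\mu-1}$. Thus $v_0\in H^3$ and~\eqref{eqnLowData} holds. Apply proposition~\ref{ppnExist}, theorem~\ref{thmRate} and the Gagliardo--Nirenberg inequality.
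\end{proof}

The data in~\cite{JM,Co} satisfy these assumptions for every $\mu<1/2$. We thus recover the rates found there, now for data of any size. One finite moment gives $\mu=1/2$. If $\Gamma\ne0$, two finite moments give every $\mu<1$ after a translation. We point out that the small data results hold in weighted norms with more derivatives than ours, and we do not prove convergence in those norms.

\section{Global stability for arbitrary circulation}\label{sxnStability}

In this section we prove theorem~\ref{thmMain}. We first give the main argument, stating the necessary estimates as lemmas whose proofs come later.

From now on $\norm{\cdot}_p$ is the $L^p(\R^2)$ norm, $\norm{\cdot}=\norm{\cdot}_2$, and $\PP$ is the Leray projection. Constants implicit in $\lesssim$ may depend on $\alpha$, $\beta$, $\Gamma$, $\mu$ and the solution. We repeatedly use the scaling relation
\begin{equation}\label{eqnTheta}
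 \norm{\nabla^j\Theta_t}_p=C_{j,p}\,t^{\frac1p-\frac{j+1}2}\qquad\text{if }p(j+1)>2,
\end{equation}
and Bernstein's inequality
\begin{equation}\label{eqnBernstein}
 \norm{P_\kappa\nabla f}\lesssim\kappa^{2/r}\norm f_r\qquad\text{if }1\le r\le2 .
\end{equation}

\subsection{Reduction to a limit problem}

With $v$ as in~\eqref{eqnClass}, define
\[
 E(t)=\norm{v(t)}^2+\alpha\norm{\nabla v(t)}^2 .
\]
Everything starts from the following bound.

\begin{lemma}\label{lmaBounded}
We have $\sup_{t\ge0}E(t)<\infty$.
\end{lemma}

It allows us to pass to the limit in parabolic rescalings of $v$. Given $\gamma\in\R$ and $a\ge0$, put $V(s)=\gamma\Theta_s$. The limit equation is
\begin{equation}\label{eqnLimit}
 w(t)=-\int_0^te^{(t-s)\Delta}\,\PP\dv\bigl(V\otimes w+w\otimes V+a\,w\otimes w\bigr)(s)\,ds,\qquad 0<t\le1 .
\end{equation}
Let $\mu\in[0,1)$, with $a=0$ if $\mu>0$. We call a solution of~\eqref{eqnLimit} \emph{$\mu$-admissible} if it is weakly continuous from $(0,1]$ to $L^2$ and
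\begin{equation}\label{eqnAdm}
 \norm{w(t)}^2+\int_{t/2}^t\norm{\nabla w(s)}^2\,ds\le Ct^{-2\mu},\qquad 0<t\le1 .
\end{equation}
The integral in~\eqref{eqnLimit} then converges. Indeed, if $r\in(1,2)$ and $1/r>\mu$, then $\norm{V\otimes w(s)}_r\lesssim s^{1/r-1-\mu}$ is integrable, while $a\norm{w\otimes w(s)}_1$ is bounded. On each interval $[t_0,1]$ with $t_0>0$, the field $w$ is an energy class solution of a two-dimensional Navier--Stokes (or linearized) system with smooth coefficients. By the classical regularity theory, $w\in C((0,1];H^j)$ for all $j$.

\begin{lemma}\label{lmaCompact}
Let $\mu\in[0,1)$ and $T_n\to\infty$. Suppose that $a_n=E(T_n)^{1/2}$ converges to $a$, with $a=0$ if $\mu>0$, and that
\begin{enumerate}
\item[(i)] $E(t)^{1/2}\le Ca_n(T_n/t)^\mu$ for $0<t\le T_n$, with $C$ independent of $n$;
\item[(ii)] $\inf_na_nT_n^\mu>0$;
\item[(iii)] $a_n^{-1}\norm{P_{K/\sqrt{T_n}}v_0}\to0$ for every $K>0$.
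\end{enumerate}
Then~\eqref{eqnLimit} has a non-zero $\mu$-admissible solution for some $\gamma\in\{0,\Gamma\}$.
\end{lemma}

\begin{lemma}\label{lmaRigid}
If $\gamma\in\R$ and $a>0$, then zero is the only $0$-admissible solution of~\eqref{eqnLimit}.
\end{lemma}

The last lemma recovers the natural decay of the gradient.

\begin{lemma}\label{lmaGradient}
If $E(t)\to0$, then $t\norm{\nabla v(t)}^2\lesssim E(t/2)+t^{-2}$ for all large $t$.
\end{lemma}

\begin{proof}[Proof of theorem~\ref{thmMain}]
Suppose $E$ does not tend to zero. By lemma~\ref{lmaBounded} there are times $T_n\to\infty$ such that $a_n=E(T_n)^{1/2}$ is positive and converges to some $a>0$. Conditions (i) and (ii) of lemma~\ref{lmaCompact} hold with $\mu=0$, and (iii) holds because $v_0\in L^2$. The conclusion of that lemma contradicts lemma~\ref{lmaRigid}. Hence $E(t)\to0$, and lemma~\ref{lmaGradient} gives $t^{1/2}\norm{\nabla v(t)}\to0$. To finish, note that
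\begin{equation}\label{eqnShift}
 \norm{\Theta_{1+t}-\Theta_t}+t^{1/2}\norm{G_{1+t}-G_t}\lesssim t^{-1}. \qedhere
\end{equation}
\end{proof}

We prove lemma~\ref{lmaRigid} next. Lemmas~\ref{lmaBounded} and~\ref{lmaGradient} are proved in section~\ref{sxnBounds}, and lemma~\ref{lmaCompact} in section~\ref{sxnCompact}.

\subsection{Identification of the limit flow}

We use the following uniqueness theorem \cite[proposition~1.3]{GW}; see also \cite[theorem~1.1]{GGL}.

\smallskip
\emph{Let $\Omega\in C((0,T);L^1\cap L^\infty)$ solve the planar Navier--Stokes vorticity equation with unit viscosity. If $\Omega$ is bounded in $L^1$ and $\Omega(t)\rightharpoonup\gamma\delta_0$ as $t\to0$, then $\Omega(t)=\gamma G_t$.}
\smallskip

Our task is to derive the $L^1$ bound from the energy bounds~\eqref{eqnAdm}.

\begin{proof}[Proof of lemma~\ref{lmaRigid}]
Replacing $w$ by $aw$, we may assume $a=1$. Then $V+w$ is a smooth Navier--Stokes flow for $t>0$, with vorticity $\Omega=\gamma G_t+\curl w$. Since $\norm{\Omega(t)}$ is non-increasing, \eqref{eqnAdm} gives $\norm{\nabla w(t)}\lesssim t^{-1/2}$. Ladyzhenskaya's inequality then gives $\norm{w(t)}_4\lesssim t^{-1/4}$.

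Let $F=V\otimes w+w\otimes V+w\otimes w$, so that $\dv F=(V+w)\cdot\nabla w+w\cdot\nabla V$. By~\eqref{eqnTheta} and H\"older's inequality,
\[
 \norm{F(t)}_{4/3}\lesssim t^{-1/4},\qquad \norm{\dv F(t)}_{4/3}\lesssim t^{-3/4}.
\]
Inserting this in~\eqref{eqnLimit}, we get
\begin{gather*}
 \norm{w(t)}_{4/3}\lesssim\int_0^t(t-s)^{-1/2}s^{-1/4}\,ds\lesssim t^{1/4},\\
 \norm{\nabla w(t)}_{4/3}\lesssim\int_0^{t/2}t^{-1}s^{-1/4}\,ds+\int_{t/2}^t(t-s)^{-1/2}s^{-3/4}\,ds\lesssim t^{-1/4}.
\end{gather*}
A second use of H\"older's inequality now yields $\norm{F(t)}_1\lesssim1$ and $\norm{\dv F(t)}_1\lesssim t^{-1/2}$. Taking the curl of~\eqref{eqnLimit} removes $\PP$, and therefore
\[
 \norm{\curl w(t)}_1\lesssim\int_0^{t/2}t^{-1}\,ds+\int_{t/2}^t(t-s)^{-1/2}s^{-1/2}\,ds\lesssim1 .
\]
The same formula, started from a positive time, shows that $\curl w$ is continuous in $L^1$ for $t>0$. Since $w\in L^2$, the field $V+w$ is obtained from $\Omega$ by the Biot--Savart law. Finally, $w(t)\to0$ in $L^{4/3}$ as $t\to0$, and so $\Omega(t)\rightharpoonup\gamma\delta_0$. The theorem quoted above gives $\curl w=0$, and hence $w=0$.
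\end{proof}

\section{The rate of convergence}\label{sxnRate}

Theorem~\ref{thmRate} follows from the same compactness lemma. This time the limit problem is linear.

\begin{lemma}\label{lmaLinear}
If $\gamma\in\R$, $a=0$ and $\mu\in(0,1)$, then zero is the only $\mu$-admissible solution of~\eqref{eqnLimit}.
\end{lemma}

\begin{proof}[Proof of theorem~\ref{thmRate}]
Suppose $t^\mu E(t)^{1/2}$ is unbounded. Let $T_n$ be a point where it attains its maximum on $[0,n]$, and let $a_n=E(T_n)^{1/2}$. Then $T_n\to\infty$ and $a_nT_n^\mu\to\infty$, while $a_n\to0$ by the proof of theorem~\ref{thmMain}. Conditions (i) and (ii) of lemma~\ref{lmaCompact} hold for large $n$, and (iii) follows from~\eqref{eqnLowData}. This contradicts lemma~\ref{lmaLinear}. Thus $E(t)=O(t^{-2\mu})$, and we conclude using lemma~\ref{lmaGradient} and~\eqref{eqnShift}.
\end{proof}

For lemma~\ref{lmaLinear} we need the linear stability theory of the Oseen vortex. In the variables $\xi=x/\sqrt t$ and $\sigma=\log t$, the linearized vorticity equation is
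\begin{equation}\label{eqnZ}
 \partial_\sigma Z=\Delta Z+\tfrac12\xi\cdot\nabla Z+Z-\gamma\bigl(\Theta_1\cdot\nabla Z+w^Z\cdot\nabla G_1\bigr),
\end{equation}
where $w^Z$ is the Biot--Savart velocity of $Z$. Let $L^2(m)$ be the space with norm $\norm{(1+|\xi|^2)^{m/2}Z}$. The following is proved in \cite[section~4]{GW}.

\smallskip
\emph{Let $\gamma\in\R$, $m>3$ and $\mu'<1$. Equation~\eqref{eqnZ} generates a semigroup $\mathcal T(\sigma)$ on $L^2(m)$, and}
\begin{equation}\label{eqnGap}
 \norm{\mathcal T(\sigma)Z}_{L^2(m)}\le Ce^{-\mu'\sigma}\norm Z_{L^2(m)}\qquad\text{whenever }\int Z\,d\xi=0\text{ and }\int\xi Z\,d\xi=0 .
\end{equation}

\begin{proof}[Proof of lemma~\ref{lmaLinear}]
The function $\zeta=\curl w$ satisfies
\[
 \partial_t\zeta+V\cdot\nabla\zeta+\gamma\,w\cdot\nabla G_t=\Delta\zeta .
\]
We first show that it is localized in space. Let $\chi$ be smooth and radial, with $\chi=0$ for $|y|\le1$ and $\chi=1$ for $|y|\ge2$. The field $b(s,y)=\chi(2y)V(s,y)$ is smooth on $[0,1]\times\R^2$, is bounded with all its derivatives, and equals $V$ on the support of $\chi$.

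Fix $|x|\ge3$, and let $\Phi(s,y)$ solve $\partial_s\Phi+b\cdot\nabla\Phi+\Delta\Phi=0$ for $s<1$, with $\Phi(1)=\delta_x$. The classical bounds on fundamental solutions \cite[chapter~9]{Fr} give
\[
 |\nabla^j\Phi(s,y)|\le C_j(1-s)^{-1-j/2}\exp\Bigl(-\frac{c|x-y|^2}{1-s}\Bigr).
\]
We test the equation for $\zeta$ with $\chi\Phi$. There is no contribution from $s=0$, because~\eqref{eqnLimit} shows that $w(s)\to0$ in $H^{-2}$. Since $V\cdot\nabla\chi=0$, we obtain
\[
 \zeta(1,x)=\int_0^1\ip{\zeta,\,2\nabla\chi\cdot\nabla\Phi+\Phi\Delta\chi}\,ds-\gamma\int_0^1\ip{w\cdot\nabla G_s,\,\chi\Phi}\,ds .
\]
In the first term we move the curl off $w$, and note that $|x-y|\ge|x|/3$ on the support of $\nabla\chi$. In the second we use $\chi|\nabla G_s|\lesssim e^{-|y|^2/8}$. For some $c'>0$ this gives
\[
 |\zeta(1,x)|\lesssim e^{-c'|x|^2}\int_0^1(1-s)^{-1/2}\norm{w(s)}\,ds\lesssim e^{-c'|x|^2}.
\]

Now~\eqref{eqnLimit} and~\eqref{eqnAdm} are preserved, with the same constant, by the map $w\mapsto\lambda^{\mu+1/2}w(\lambda t,\sqrt\lambda x)$ for $\lambda\le1$. Hence $Z(\sigma,\xi)=t\zeta(t,\sqrt t\xi)$ satisfies
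\[
 |Z(\sigma,\xi)|\lesssim e^{-\mu\sigma}e^{-c'|\xi|^2}\qquad\text{for }\sigma\le0,\ |\xi|\ge3 .
\]
By~\eqref{eqnAdm} there is a sequence $\sigma_n\to-\infty$ with $\norm{Z(\sigma_n)}\lesssim e^{-\mu\sigma_n}$. Consequently $\norm{Z(\sigma_n)}_{L^2(4)}\lesssim e^{-\mu\sigma_n}$.

Next, \eqref{eqnLimit} and~\eqref{eqnBernstein} imply $\norm{P_\kappa w(t)}\lesssim\kappa^{2/r}=o(\kappa)$ as $\kappa\to0$. Since $\hat\zeta(t)$ is smooth and $|\hat w|=|\hat\zeta|/|k|$, both $\hat\zeta$ and its gradient vanish at $k=0$. Thus $Z(\sigma_n)$ has zero mean and zero first moments.

Solutions of the linearized equation with velocity in the energy class are unique, so $Z(\sigma)=\mathcal T(\sigma-\sigma_n)Z(\sigma_n)$ for $\sigma\ge\sigma_n$. Applying~\eqref{eqnGap} with $\mu'\in(\mu,1)$, we find
\[
 \norm{Z(\sigma)}_{L^2(4)}\lesssim e^{-\mu'\sigma}e^{(\mu'-\mu)\sigma_n}\longrightarrow0\qquad\text{as }n\to\infty .
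\]
Hence $\zeta=0$ and $w=0$.
\end{proof}

\section{Bounds for the energy}\label{sxnBounds}

Here we prove lemmas~\ref{lmaBounded} and~\ref{lmaGradient}. Throughout, $\tau=1+t$. Inside an integral with respect to $s$, we understand $\tau=1+s$.

\subsection{The energy inequality}

We will compare $u$ with vortices of different widths. For $M\ge1$ set
\begin{gather*}
 U_M=\Gamma\Theta_{M\tau},\qquad v_M=u-U_M,\\
 E_M=\norm{v_M}^2+\alpha\norm{\nabla v_M}^2,\qquad D_M=\norm{\nabla v_M}^2+\frac\beta8\norm A_4^4 .
\end{gather*}
We omit the subscript when $M=1$. In this subsection and in the proof of lemma~\ref{lmaBounded}, all constants are independent of $M$.

The tensors $U_M\otimes U_M$ and $S(U_M,U_M)$ are equivariant under rotations. Being quadratic in $U_M$, they are also equivariant under reflections. Their divergences are therefore radial fields, and hence gradients. Since $\partial_tU_M=M\Delta U_M$, equation~\eqref{eqnU} becomes
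\begin{multline}\label{eqnV}
 \partial_t(v_M-\alpha\Delta v_M)-\Delta v_M+\PP\bigl(u\cdot\nabla v_M+v_M\cdot\nabla U_M\bigr)\\
 =\PP\dv\bigl(\alpha S(u,v_M)+\alpha S(v_M,U_M)+\beta|A|^2A\bigr)+(1-M)\Delta U_M+\alpha M\Delta^2U_M .
\end{multline}
For any divergence free $h\in H^2$ we have the cancellation
\begin{equation}\label{eqnCancel}
 \int S(u,h):A(h)=\frac12\int u\cdot\nabla|A(h)|^2+2\int\tr\bigl(L(u)A(h)^2\bigr)=0,
\end{equation}
because $A(h)^2$ is a multiple of the identity and $\tr L(u)=0$.

\begin{lemma}\label{lmaEnergy}
The function $E_M$ is $C^1$, and
\begin{equation}\label{eqnEnergyM}
 \frac12E_M'+D_M\le\frac C{M\tau}\bigl(E_M+\tau^{-2}\bigr)+(M-1)\,|\ip{\Delta U_M,v_M}| .
\end{equation}
\end{lemma}

\begin{proof}
Every term of~\eqref{eqnV} is locally bounded in time with values in $H^{-1}$, so we may pair it with $v_M$. Using~\eqref{eqnCancel}, we get
\begin{multline*}
 \frac12E_M'+\norm{\nabla v_M}^2+\frac\beta2\int|A|^2A:A(v_M)\\
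 =-\ip{v_M\cdot\nabla U_M,v_M}-\frac\alpha2\int S(v_M,U_M):A(v_M)+\ip{(1-M)\Delta U_M+\alpha M\Delta^2U_M,v_M}.
\end{multline*}
Since $v_M$ is continuous in time in $H^s$ for $s<2$, this shows that $E_M'$ is continuous. By Young's inequality and~\eqref{eqnTheta},
\[
 \int|A|^2A:A(v_M)\ge\frac14\norm A_4^4-\frac14\norm{A(U_M)}_4^4\ge\frac14\norm A_4^4-C(M\tau)^{-3}.
\]
The first two terms on the right of the identity are at most $CE_M/(M\tau)$. Finally $M\norm{\Delta^2U_M}\lesssim\tau^{-1}(M\tau)^{-1}$, and~\eqref{eqnEnergyM} follows.
\end{proof}

For $M=1$ we obtain two consequences, the first by Gronwall's lemma:
\begin{gather}
 \label{eqnDyadic}
 E(t)+\int_s^tD\lesssim E(s)+(1+s)^{-2}\qquad\text{for }s\le t\le2s,\\
 \label{eqnTotalD}
 \int_0^tD\lesssim1+\int_0^t\frac{E}{\tau}\,ds .
\end{gather}

\subsection{Low frequencies}

Define
\[
 \Sigma(t)=(1-\alpha\Delta)^{-1}\exp\bigl(t\Delta(1-\alpha\Delta)^{-1}\bigr),\qquad F=U\otimes v+v\otimes U+v\otimes v .
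\]
For a fixed $r\in(1,2)$, set
\[
 N(t,\kappa)=\int_0^t\bigl(\kappa^2E+\kappa^{2/r}\tau^{1/r-1}E^{1/2}\bigr)\,ds .
\]
By~\eqref{eqnTheta} and~\eqref{eqnBernstein},
\begin{equation}\label{eqnNewton}
 \int_0^t\norm{P_\kappa\dv F}\,ds\lesssim N(t,\kappa).
\end{equation}
The next lemma shows that the non-Newtonian stresses have little effect at low frequencies.

\begin{lemma}\label{lmaLow}
We have
\begin{equation}\label{eqnDuhamel}
 v(t)=-\int_0^t\Sigma(t-s)\,\PP\dv F(s)\,ds+\rho(t),
\end{equation}
where for all $\kappa>0$
\begin{equation}\label{eqnRho}
 \norm{P_\kappa\rho(t)}\le\norm{P_\kappa v_0}+C\kappa^2\Bigl(1+\int_0^t\frac{1+E}\tau\,ds\Bigr)+C\kappa N(t,\kappa).
\end{equation}
\end{lemma}

\begin{proof}
When $M=1$, the right side of~\eqref{eqnV} equals $\PP\dv\bigl(R+\alpha\sum_j\partial_j(u_jA(v))\bigr)$, where
\[
 R=\alpha\bigl(A(\Delta U)+L(u)^TA(v)+A(v)L(u)+S(v,U)\bigr)+\beta|A|^2A .
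\]
Using~\eqref{eqnTheta} and $\norm A_3^3\le\norm A^2+\norm A_4^4$, we find
\[
 \norm R_1\lesssim\tau^{-1}+\norm{\nabla v}^2+\tau^{-1/2}\norm{\nabla v}+\tau^{-1}\norm v+\beta\norm A_4^4\lesssim D+\frac{1+E}\tau .
\]
Also $\norm{v_jA(v)}_1\lesssim E$ and $\norm{U_jA(v)}_r\lesssim\tau^{1/r-1}E^{1/2}$. Now apply Duhamel's formula. The Fourier multipliers $\Sigma(t)$ and $\exp(t\Delta(1-\alpha\Delta)^{-1})$ are bounded by $1$, so~\eqref{eqnRho} follows from~\eqref{eqnBernstein} and~\eqref{eqnTotalD}.
\end{proof}

\subsection{The uniform bound}

The idea is as follows. If the energy reaches a large value $M$, then lemma~\ref{lmaLow} keeps most of it away from low frequencies, and this forces a dissipation of order $\sqrt M/\tau$. On the other hand, relative to a vortex that is $\sqrt M$ times wider, energy is produced only at a rate of order $1/\tau$.

\begin{proof}[Proof of lemma~\ref{lmaBounded}]
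Plancherel's theorem gives, for $M\ge2$,
\begin{equation}\label{eqnWide}
 \norm{\Theta_\tau-\Theta_{M\tau}}\lesssim\sqrt{\log M},\qquad \norm{\nabla(\Theta_\tau-\Theta_{M\tau})}\lesssim\tau^{-1/2}.
\end{equation}
Thus $|E_M^{1/2}-E^{1/2}|\lesssim\sqrt{\log M}$. It suffices to show that, for one large $M$, we have $E_M<M$ at all times. This is true at time $0$. Suppose it fails, and let $t$ be the first time at which $E_M(t)=M$. Then $E_M'(t)\ge0$. If $M$ is large, we also have
\[
 E\le2M\quad\text{on }[0,t],\qquad E(t)\ge M/2 .
\]

Take $r=4/3$. Then $N(t,\kappa)\lesssim M\tau\kappa^2+M^{1/2}(\tau\kappa^2)^{3/4}\lesssim1+M\tau\kappa^2$. By~\eqref{eqnNewton} and lemma~\ref{lmaLow},
\begin{equation}\label{eqnLowM}
 \norm{P_\kappa v(t)}\le C_0(1+M\tau\kappa^2)
\end{equation}
for $\kappa\le1$. Enlarging $C_0$, we may assume that $C_0\ge2$. Then~\eqref{eqnLowM} also holds for $\kappa>1$, since $\norm{v(t)}\le\sqrt{2M}$.

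We first bound the dissipation from below. Choose $\kappa^2=(4C_0\tau\sqrt M)^{-1}$. For large $M$, \eqref{eqnLowM} gives $\norm{P_\kappa v(t)}^2\le M/4$. Hence
\[
 \frac M2\le E(t)\le\frac M4+(\kappa^{-2}+\alpha)\norm{\nabla v(t)}^2 .
\]
Together with~\eqref{eqnWide}, this shows that for some $c>0$ and all large $M$,
\begin{equation}\label{eqnDlower}
 D_M(t)\ge\norm{\nabla v_M(t)}^2\ge\frac{c\sqrt M}\tau .
\end{equation}

Next we bound the last term of~\eqref{eqnEnergyM}. Put $\theta=M\tau$. The Fourier transform of $\Delta\Theta_\theta$ has modulus $|k|e^{-\theta|k|^2}$. Consequently
\[
 |\ip{\Delta\Theta_\theta,\Theta_\tau-\Theta_\theta}|\lesssim\int e^{-\theta|k|^2}\,dk\lesssim\theta^{-1}.
\]
Now divide frequency space into the disc $|k|\le\theta^{-1/2}$ and the dyadic annuli around it. By~\eqref{eqnLowM},
\[
 |\ip{\Delta\Theta_\theta,v(t)}|\lesssim\theta^{-1}\sum_{j\ge0}4^je^{-4^{j-1}}\norm{P_{2^j/\sqrt\theta}\,v(t)}
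 \lesssim\theta^{-1}\sum_{j\ge0}4^je^{-4^{j-1}}(1+4^j)\lesssim\theta^{-1}.
\]
Since $v_M=v+\Gamma(\Theta_\tau-\Theta_\theta)$, we obtain $(M-1)|\ip{\Delta U_M,v_M}|\lesssim1/\tau$ at time $t$.

Inserting this bound, \eqref{eqnDlower} and $E_M(t)=M$ into~\eqref{eqnEnergyM} gives
\[
 \frac12E_M'(t)\le\frac{C-c\sqrt M}\tau .
\]
The right side is negative when $M$ is large, which is a contradiction.
\end{proof}

\subsection{Decay of the gradient}

We have no uniform $H^2$ bound on $v$. We therefore perform an enstrophy estimate at low frequencies only, and an energy estimate at high frequencies.

\begin{proof}[Proof of lemma~\ref{lmaGradient}]
Let $\ell=P_1v$, $h=v-\ell$ and $\varphi=h-\Delta\ell$. Define
\[
 H=\norm{\nabla\ell}^2+\alpha\norm{\Delta\ell}^2+\norm h^2+\alpha\norm{\nabla h}^2,\qquad J=\norm{\Delta\ell}^2+\norm{\nabla h}^2 .
\]
Then $H$ is comparable to $\norm{\nabla v}^2$, and $J\lesssim H\lesssim E$. The Bernstein and Gagliardo--Nirenberg inequalities give
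\begin{gather*}
 \norm\varphi_{H^1}\lesssim J^{1/2},\qquad \norm{\nabla^j\ell}_p\lesssim J^{1/2}\quad(j\ge2,\ 2\le p\le\infty),\\
 \norm{\nabla\ell}_4\lesssim(HJ)^{1/4},\qquad \norm{\nabla\ell}_6^3\lesssim HJ^{1/2},\qquad \norm{\nabla\ell}_\infty\lesssim H^{1/2}.
\end{gather*}
Put $\varepsilon(t)=\norm u_4+\norm{\nabla u}+H^{1/2}+H$. By hypothesis $\varepsilon(t)\to0$.

Pair~\eqref{eqnV}, for $M=1$, with $\varphi$. The first two terms give $\frac12H'+J$, and we estimate the others in turn. The convection and forcing terms satisfy
\begin{gather*}
 |\ip{u\cdot\nabla v+v\cdot\nabla U,\varphi}|\lesssim\norm u_4H^{1/4}J^{3/4}+\varepsilon J+\tau^{-1}(EJ)^{1/2},\\
 |\ip{\Delta^2U,\varphi}|\lesssim\tau^{-2}J^{1/2}.
\end{gather*}

For the quadratic stress, write $S(u,v)=S(u,h)+S(u,\ell)$. By~\eqref{eqnCancel} we have $\ip{S(u,h),\nabla h}=0$. Integrating the transport term by parts,
\[
 |\ip{S(u,h),\nabla\Delta\ell}|\lesssim\norm{\nabla h}\bigl(\norm u_4\norm{\nabla^4\ell}_4+\norm{\nabla u}\norm{\nabla^3\ell}_\infty\bigr)\lesssim\varepsilon J .
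\]
Further, writing $\nabla u=\nabla U+\nabla\ell+\nabla h$,
\begin{align*}
 \norm{S(u,\ell)}+\norm{S(v,U)}&\lesssim\norm u_4\norm{\nabla^2\ell}_4+\norm{\nabla\ell}_4^2+\norm{\nabla h}\norm{\nabla\ell}_\infty+\tau^{-1}E^{1/2}\\
 &\lesssim\varepsilon J^{1/2}+\tau^{-1}E^{1/2}.
\end{align*}
Thus the quadratic stress contributes at most $C\varepsilon J+C\tau^{-1}(EJ)^{1/2}$.

For the cubic stress, let $B=A(U+\ell)$, $X=A(h)$ and $Y=-A(\Delta\ell)$. Then $A=B+X$ and $A(\varphi)=X+Y$. We claim that pointwise
\[
 -|B+X|^2(B+X):(X+Y)\le C\bigl(|B|^3(|X|+|Y|)+|Y|^4\bigr).
\]
If $|X|\ge4(|B|+|Y|)$, the left side is non-positive. Otherwise it is at most $C(|B|+|Y|)^3(|X|+|Y|)$, and the claim follows from Young's inequality. The cubic stress therefore contributes at most
\[
 C\norm B_6^3J^{1/2}+C\norm Y_4^4\lesssim\tau^{-5/2}J^{1/2}+\varepsilon J .
\]

Collecting these bounds and using Young's inequality, we obtain for large $t$
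\begin{equation}\label{eqnH}
 H'\lesssim\norm u_4^4\,H+\tau^{-2}E+\tau^{-4}.
\end{equation}
Since $\norm u_4^4\lesssim\tau^{-1}+E\norm{\nabla v}^2$, inequality~\eqref{eqnDyadic} shows that $\int_{t/2}^t\norm u_4^4\lesssim1$. It also shows that $E\lesssim E(t/2)+t^{-2}$ on $[t/2,t]$, and that $tH(s)\lesssim E(t/2)+t^{-2}$ for some $s\in[t/2,t]$. Applying Gronwall's lemma to~\eqref{eqnH} on $[s,t]$ finishes the proof.
\end{proof}

\section{Compactness of rescaled trajectories}\label{sxnCompact}

This section is devoted to lemma~\ref{lmaCompact}. A priori, the energy of the rescaled perturbation could escape to spatial infinity. To exclude this we take limits around arbitrary centers, which is why the value $\gamma=0$ appears in the lemma.

\begin{proof}[Proof of lemma~\ref{lmaCompact}]
Suppose, to the contrary, that all $\mu$-admissible solutions of~\eqref{eqnLimit} with $\gamma\in\{0,\Gamma\}$ vanish. Fix $r\in(1,2)$ with $\eta=1/r-\mu>0$.

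\smallskip\noindent\emph{Step 1: The rescaled equation.}
For $0<t\le1$, set
\[
 w_n(t,x)=\frac{\sqrt{T_n}}{a_n}\,v\bigl(T_nt,\sqrt{T_n}\,x\bigr),\qquad V_n(t)=\Gamma\Theta_{t+1/T_n},\qquad\alpha_n=\frac\alpha{T_n}.
\]
By (i), (ii) and~\eqref{eqnDyadic},
\begin{equation}\label{eqnWn}
 \norm{w_n(t)}^2+\int_{t/2}^t\norm{\nabla w_n}^2\,ds\lesssim t^{-2\mu}.
\end{equation}
Let $\Sigma_n$ be the operator $\Sigma$ with $\alpha$ replaced by $\alpha_n$. Rescaling~\eqref{eqnDuhamel} gives
\begin{equation}\label{eqnDuhamelN}
 w_n(t)=-\int_0^t\Sigma_n(t-s)\,\PP\dv F_n(s)\,ds+\rho_n(t),
\end{equation}
where $F_n=V_n\otimes w_n+w_n\otimes V_n+a_nw_n\otimes w_n$. Lemma~\ref{lmaBounded} shows that $a_n\norm{w_n(s)}\lesssim1$. Hence
\begin{equation}\label{eqnFn}
 \norm{V_n\otimes w_n(s)}_r+a_n\norm{w_n\otimes w_n(s)}_1\lesssim s^{\eta-1},\qquad \norm{P_K\dv F_n(s)}\le C_Ks^{\eta-1}.
\end{equation}
Since $E\lesssim E^{1/2}$, condition (i) gives $N(T_n,K/\sqrt{T_n})\le C_Ka_n$. So~\eqref{eqnRho} yields
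\begin{equation}\label{eqnRhoN}
 \sup_{t\le1}\norm{P_K\rho_n(t)}\le\frac{\norm{P_{K/\sqrt{T_n}}v_0}}{a_n}+C_K\Bigl(\frac{\log T_n}{a_nT_n}+\frac1{\sqrt{T_n}}\Bigr)\longrightarrow0
\end{equation}
for every $K$. Here we used (ii), (iii) and $\mu<1$.

\smallskip\noindent\emph{Step 2: Limits around arbitrary centers.}
Let $x_n\in\R^2$ be any sequence, and let $\tilde w_n(t,x)=w_n(t,x+x_n)$. After applying $P_K$, the integral in~\eqref{eqnDuhamelN} is equicontinuous in $t$ with values in $L^2$, by~\eqref{eqnFn}. Thus, along a subsequence, $\tilde w_n(t)\rightharpoonup w(t)$ in $L^2$ for every $t\in(0,1]$. The limit is weakly continuous and satisfies~\eqref{eqnAdm}.

The kernel of $P_K$ belongs to $L^2$, so $P_K\tilde w_n(t,x)\to P_Kw(t,x)$ for every $(t,x)$. Also $\norm{(1-P_K)w_n}\le K^{-1}\norm{\nabla w_n}$. These two facts and~\eqref{eqnWn} show that $\tilde w_n\to w$ strongly in $L^2_{\mathrm{loc}}((0,1]\times\R^2)$.

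We may assume that either $x_n\to z$ or $|x_n|\to\infty$. Accordingly, $V_n(t,\cdot+x_n)$ converges, locally uniformly for $t>0$, to $\Gamma\Theta_t(\cdot+z)$ or to $0$. Translate~\eqref{eqnDuhamelN} and test it with a field $\phi$ such that $\hat\phi\in C_c^\infty(\R^2\setminus\{0\})$. Then $\Sigma_n(t-s)\PP\phi\to e^{(t-s)\Delta}\PP\phi$ in the Schwartz class, uniformly in $s$. The strong local convergence, together with~\eqref{eqnFn} and~\eqref{eqnRhoN}, lets us pass to the limit. We find that a translate of $w$ is a $\mu$-admissible solution of~\eqref{eqnLimit} with $\gamma\in\{0,\Gamma\}$. By our assumption, $w=0$.

In particular $P_Kw_n(t,x_n)\to0$ along the subsequence. Since the centers were arbitrary, and the argument applies to every subsequence, we conclude that
\begin{equation}\label{eqnSup}
 \norm{P_Kw_n(t)}_\infty\to0\qquad\text{for all }K>0,\ t\in(0,1].
\end{equation}

\smallskip\noindent\emph{Step 3: Convergence in energy.}
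We have
\[
 \norm{w_n}_4\lesssim\norm{P_Kw_n}_\infty^{1/2}\norm{w_n}^{1/2}+K^{-1/2}\norm{\nabla w_n}.
\]
Thus~\eqref{eqnWn}, \eqref{eqnSup} and dominated convergence give $w_n\to0$ in $L^2((\delta,1);L^4)$ for every $\delta>0$. It follows that $F_n\to0$ in $L^1((\delta,1);L^2)$. By~\eqref{eqnFn}, the times $s<\delta$ contribute at most $C_K\delta^\eta$ to the low frequency part of~\eqref{eqnDuhamelN}. Therefore $\sup_{t\le1}\norm{P_Kw_n(t)}\to0$ for every $K$. Using~\eqref{eqnWn} once more,
\[
 \frac1{a_n^2}\int_{1/2}^1E(T_nt)\,dt=\int_{1/2}^1\bigl(\norm{w_n}^2+\alpha_n\norm{\nabla w_n}^2\bigr)\,dt\le o(1)+C(K^{-2}+\alpha_n).
\]
As $K$ is arbitrary, the left side tends to zero. But then~\eqref{eqnDyadic} and (ii) give
\[
 1=\frac{E(T_n)}{a_n^2}\lesssim\frac1{a_n^2}\int_{1/2}^1E(T_nt)\,dt+\frac1{(a_nT_n)^2}\longrightarrow0,
\]
which is a contradiction.
\end{proof}

\section{Global existence}\label{sxnExist}

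It remains to prove proposition~\ref{ppnExist}. We adapt the Friedrichs scheme and the $H^2$ estimate of~\cite{BI} to a background of infinite energy.

\begin{proof}[Proof of proposition~\ref{ppnExist}]
Apply $P_n$ to~\eqref{eqnV} with $M=1$, and look for a divergence free solution $v=P_nv$ with initial value $P_nv_0$. This is an ordinary differential equation in $L^2$. The proof of lemma~\ref{lmaEnergy} applies to it. So its solution is global, and $E$ is bounded on finite time intervals uniformly in $n$.

Put $\zeta=\curl v$, $q=\zeta-\alpha\Delta\zeta$ and $Q=\Gamma(1-\alpha\Delta)G_\tau$. The standard identity $\curl\dv(u\otimes u-\alpha S(u,u))=u\cdot\nabla(\omega-\alpha\Delta\omega)$ gives
\begin{equation}\label{eqnQ}
 \partial_tq-\Delta\zeta+P_n\bigl(u\cdot\nabla q+v\cdot\nabla Q\bigr)=P_n\bigl(\beta\curl\dv(|A|^2A)+\alpha\Gamma\Delta^2G_\tau\bigr).
\end{equation}
If $\beta=0$, pairing with $q$ yields $\frac d{dt}\norm q^2\lesssim(1+\norm v)\norm q$. This bounds $v$ in $H^3$ on finite intervals.

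If $\beta>0$, pair~\eqref{eqnQ} with $\zeta$ instead. The cubic term satisfies
\[
 \beta\ip{\curl\dv(|A|^2A),\zeta}=-\frac\beta2\int\nabla(|A|^2A):\nabla\bigl(A-A(U)\bigr)\le-\frac\beta4\int|A|^2|\nabla A|^2+C\norm A^2 .
\]
Since $|\nabla\zeta|\lesssim|\nabla A|+|\nabla^2U|$, the transport term satisfies
\[
 |\ip{u\cdot\nabla q,\zeta}|=\frac\alpha2\Bigl|\int A\nabla\zeta\cdot\nabla\zeta\Bigr|\le\frac\beta4\int|A|^2|\nabla A|^2+C\bigl(\norm{\nabla\zeta}^2+\norm A^2\bigr).
\]
Hence $\frac d{dt}(\norm\zeta^2+\alpha\norm{\nabla\zeta}^2)\lesssim1+E+\norm{\nabla\zeta}^2$, which bounds $v$ in $H^2$ on finite intervals.

In either case the approximations are bounded in $L^\infty((0,T);H^2)$ for every $T$. By the equation, their time derivatives are bounded in $L^\infty((0,T);H^1)$. A subsequence therefore converges in $C([0,T];W^{1,p}_{\mathrm{loc}})$ for all finite $p$ and $T$. This is enough to pass to the limit in~\eqref{eqnV}, and the limit is a solution of the form~\eqref{eqnClass}.
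\end{proof}

\end{document}
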